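\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ll}{\langle}
\newcommand{\Rr}{\rangle}
\newcommand{\mcl}{\mathcal}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Ginzburg-Landau equation with rough $\alpha$-stable noises]
{The sharp range of ergodicity for the stochastic real Ginzburg-Landau equation driven by rough $\alpha$-stable noises}
\author{Claude}
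\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the real Ginzburg-Landau equation on $\T^d$ forced by a cylindrical $\alpha$-stable noise $\sum_k\beta_kl_k(t)e_k$, for any $\alpha\in(0,2)$, and find how rough the noise can be. If $\sum_k|\beta_k|^\alpha(1+|k|)^{-\alpha}<\infty$, the solutions with regularised noise converge, without renormalisation, to a Markov process that solves the equation, although its cube need not be integrable. This process has a unique invariant measure once the modes that are not linearly damped are forced. It is strong Feller and uniformly exponentially ergodic in total variation if $|\beta_k|$ is bounded below by a power of $1+|k|$. If the series diverges, the regularised solutions forget their initial data instantly, and they tend to zero whenever the linear equation still has an $L^2$-valued solution. For $d=1$ and $|\beta_k|\asymp|k|^{-2\beta}$, the range $\alpha\in(\frac32,2)$, $\frac12+\frac1{2\alpha}<\beta<\frac32-\frac1\alpha$ in Xu's ergodic theorem thus becomes $\alpha\in(0,2)$, $\beta>\frac1{2\alpha}-\frac12$, and this is optimal. The main tool is a nonlinear version of the stochastic convolution.
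\end{abstract}

\maketitle

\section{Introduction}

This paper is about the long-time behaviour of the equation
\begin{equation}\label{e:intro}
dX-\Delta X\,dt-(\lambda X-X^3)\,dt=dL_t,\qquad L_t=\sum_k\beta_kl_k(t)e_k,
\end{equation}
on the torus $\T^d=\R^d/\Z^d$. Here $(e_k)$ is the Fourier basis and the $l_k$ are independent symmetric $\alpha$-stable processes. The precise setting is in Section \ref{s:set}.

For $d=\lambda=1$, mean zero functions and $|\beta_k|\asymp|k|^{-2\beta}$, Xu \cite{Xu13} proved that there is exactly one invariant measure when
\begin{equation}\label{e:Xu}
\tfrac32<\alpha<2,\qquad \tfrac12+\tfrac1{2\alpha}<\beta<\tfrac32-\tfrac1\alpha .
\end{equation}
In the same range, Wang, Xiong and Xu obtained exponential ergodicity in a weighted total variation norm \cite{WXX17}; see \cite{WXX15} for large deviations. The upper bound on $\beta$ comes from the gradient estimate of Priola and Zabczyk \cite{PZ11}, which also underlies the mixing results for Lipschitz drifts in \cite{PSXZ12}. The lower bound makes $L$ take values in $H^1$. Sun, Xie and Xu \cite{SXX} proved mixing in the weak topology for all $\alpha\in(0,2)$, with bounded Lipschitz drift and finite-dimensional noise. General criteria for irreducibility and unique ergodicity under pure jump noise are in \cite{WYZZ}. Nagoji \cite{Nag} studied renormalised heat equations with a different rough jump noise, namely subordinate cylindrical Brownian motion. We know of no earlier ergodicity result for \eqref{e:intro} in which $L$ leaves $L^2$.

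We show that the dividing line for \eqref{e:intro} is whether $L$ takes values in $H^{-1}$. This holds for all $\alpha\in(0,2)$, $d\ge1$, $\lambda\ge0$ and all sequences $(\beta_k)$. In the setting of \cite{Xu13} the results read as follows.
\begin{itemize}
\item If $\beta>\frac1{2\alpha}-\frac12$, the equation is well posed and strong Feller. Its law converges to the unique invariant measure exponentially fast in total variation, uniformly in the initial state. For instance, the unweighted noise $\sum_kl_ke_k$ is allowed when $\alpha>1$.
\item If $\beta\le\frac1{2\alpha}-\frac12$, the regularised solutions lose all dependence on the initial state at every positive time.
\item If $-\frac1{2\alpha}<\beta\le\frac1{2\alpha}-\frac12$, the regularised solutions tend to $0$ in $L^2$ and their invariant measures tend to the Dirac mass at $0$.
\end{itemize}

The threshold can be explained by looking at a single jump $be_k$ of the noise. It contributes about $|b|^3|k|^{-2}$ to the space-time integral of $|Z|^3$, where $Z$ is the stochastic convolution. Accordingly, $X^3$ is not integrable when $\beta\le\frac1{2\alpha}-\frac13$ (Remark \ref{r:L3}), and the usual mild formulation has no meaning. However, the cube of the response to this jump oscillates at frequency $k$, so a fixed test function does not see it. The square of the response has a nonzero mean, and it damps the solution by an amount of order $b^2|k|^{-2}$. These amounts are summable exactly when $L$ takes values in $H^{-1}$. The two thresholds correspond to the regularities $-\frac23$ and $-1$. Between them, the deterministic cubic heat equation is ill posed in H\"older-Besov spaces \cite{COW}.

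As in Da Prato and Debussche \cite{DPD03}, we subtract an explicit process from $X$ and solve for the remainder. The process we subtract is the sum of the \emph{nonlinear} responses to the individual jumps. It is constructed in Section \ref{s:U}, and it removes the cubes of single jumps from the remainder equation. The strong Feller property has to be proved without any bound on $X^2$. We couple the jumps of the low modes (compare \cite{SXX}) in a way that uses only monotonicity. This gives an inequality of the type used by Hairer and Mattingly \cite{HM08}, which we iterate over growing frequencies in the manner of Lebeau and Robbiano \cite{LR95}. The collapse to zero is a counterpart of the triviality theorem of Hairer, Ryser and Weber \cite{HRW12} for Gaussian noise. Our proof of it is based on changing the sign of one jump.

\section{The equation with rough $\alpha$-stable noises and the main results}\label{s:set}

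We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\T^d;\R)$, $\|\cdot\|=\|\cdot\|_2$, and $\Ll u,v\Rr=\int uv\,d\xi$. Let $e_0=1$. For $k\in\Z^d\setminus\{0\}$ let $e_k(\xi)=\sqrt2\cos(2\pi k\cdot\xi)$ if the first nonzero coordinate of $k$ is positive, and $e_k(\xi)=\sqrt2\sin(2\pi k\cdot\xi)$ otherwise. Fix
\[
\K=\Z^d\setminus\{0\}\qquad\text{or}\qquad\K=\Z^d .
\]
Let $H$ be the closed span of $\{e_k\}_{k\in\K}$ in $L^2$, and $\Pi$ the orthogonal projection onto $H$. Put $A=-\Delta$, so that $Ae_k=\gamma_ke_k$ with $\gamma_k=4\pi^2|k|^2$. We study
\begin{equation}\label{e:X}
dX_t+[AX_t+N(X_t)]\,dt=dL_t,\qquad X_0=x\in H,
\end{equation}
where
\begin{itemize}
\item[(i)] $N(u)=\Pi(u^3)-\lambda u$ with $\lambda\ge0$;
\item[(ii)] $L_t=\sum_{k\in\K}\beta_kl_k(t)e_k$ with $\beta_k\in\R$, and the $l_k$ are independent symmetric stable processes with L\'evy measure $\nu(da)=c_\alpha|a|^{-1-\alpha}da$, $0<\alpha<2$.
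\end{itemize}
The model of \cite{Xu13} is the case $d=\lambda=1$, $\K=\Z\setminus\{0\}$. We use the real basis and write $\Pi$ explicitly so that the solution is real and keeps mean zero. Our condition on the noise is
\begin{equation}\label{e:C}\tag{C}
M:=\sum_{k\in\K}\frac{|\beta_k|^\alpha}{(1+|k|)^\alpha}<\infty .
\end{equation}

For a bounded measurable $V=V(t,\xi)\ge0$, let $J_{s,t}$ be the solution operator on $H$ of
\begin{equation}\label{e:lin}
\p_t\delta+A\delta+\Pi(V\delta)=0 .
\end{equation}
We shall use the following facts, whose constants do not depend on $V$:
\begin{gather}
\tfrac{d}{dt}\|\delta_t\|^2=-2\|\nabla\delta_t\|^2-2\Ll V_t,\delta_t^2\Rr;\label{e:en}\\
\|J_{s,t}\Pi g\|_p\le2\|g\|_p,\qquad 1\le p\le\infty;\label{e:Lp}\\
\|J_{s,t}\Pi g\|_\infty\le C\big(1+(t-s)^{-d/4}\big)\|g\|.\label{e:ultra}
\end{gather}
They are proved in the appendix. Our potentials come from $u^3-v^3=\mcl V(u,v)(u-v)$, where
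\begin{equation}\label{e:V}
\max\{\tfrac34u^2,\tfrac14(u-v)^2\}\le\mcl V(u,v):=u^2+uv+v^2\le\tfrac32(u^2+v^2).
\end{equation}

Let $\eta$ be the set of points $z=(s,k,a)$ such that $l_k$ jumps by $a$ at time $s$. It is a Poisson process with intensity $\varrho=ds\otimes(\text{counting measure})\otimes\nu$. We call the triples $(s,k,|a|)$ the \emph{moduli}. Given the moduli, the signs of the jumps are independent and symmetric. Let $u^{k,b}$ solve
\[
\p_tu=\Delta u-u^3,\qquad u_0=be_k,
\]
and define the \emph{nonlinear stochastic convolution}
\begin{equation}\label{e:U}
U_t=\sum_{z\in\eta}f_t(z),\qquad f_t(s,k,a)=1_{\{s\le t\}}\,u^{k,\beta_ka}_{t-s}.
\end{equation}
Section \ref{s:U} shows that under \eqref{e:C} the symmetric truncations of this sum converge in $L^2(\Omega;H\cap L^6)$.

Let $\mcl R$ be the set of $R\in C([0,\infty);H)$ that are bounded in $L^6$ on compact subsets of $(0,\infty)$. Let $\sigma_m$ denote the $m$-th Fej\'er mean on $\T^d$.

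\begin{defn}\label{d:sol}
A \emph{solution} of \eqref{e:X} is a process $X=U+R$, where $R$ has paths in $\mcl R$ and $R_0=x$, such that for all $0<s<t$ and all trigonometric polynomials $\varphi\in H$, almost surely
\[
\Ll X_t-X_s,\varphi\Rr+\int_s^t\Ll X_r,A\varphi-\lambda\varphi\Rr dr+\lim_{m\to\infty}\int_s^t\Ll(\sigma_mX_r)^3,\varphi\Rr dr=\Ll L_t-L_s,\varphi\Rr ,
\]
the limit being in probability.
\end{defn}

For the noises of \cite{Xu13}, and for noises with finitely many modes, this gives the usual mild solution (Remark \ref{r:cons}).

A \emph{regularisation} of $(\beta_k)$ is an array $(\beta^n_k)$ such that $|\beta_k^n|\le|\beta_k|$, $\lim_n\beta_k^n=\beta_k$ for each $k$, and $(\beta^n_k)_k$ satisfies \eqref{e:C} for each $n$. The basic example is the spectral cutoff $\beta^n_k=\beta_k1_{\{|k|\le n\}}$. We denote by $X^{n,x}$ the solution driven by $L^n=\sum_k\beta_k^nl_ke_k$. For $f:H\to\R$ we write $\osc f=\sup f-\inf f$, and $\Lip f$ for the Lipschitz constant.

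We have three main results.

\begin{thm}\label{t:WP}
Assume \eqref{e:C}.
\begin{enumerate}
\item For every $x\in H$, Eq.\ \eqref{e:X} has a unique solution $X^x$, and $X^x_t\to x$ in probability as $t\to0$.
\item For every regularisation and all $x,t$, we have $\|X^{n,x}_t-X^x_t\|\to0$ in probability.
\item $X$ is a Markov process on $H$. Its semigroup $P_tf(x)=\E f(X^x_t)$ satisfies $\Lip P_tf\le e^{\lambda t}\Lip f$, and $\sup_{x\in H}\E\|X^x_1\|_6<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:Erg}
Assume \eqref{e:C}.
\begin{enumerate}
\item Suppose $\beta_k\ne0$ for all $k\in\K$ with $\gamma_k\le\lambda$. Then $X$ has a unique invariant probability measure $\mu$. There are $C,c>0$ such that, for all bounded Lipschitz $f$ and $t\ge0$,
\[
\sup_{x\in H}|P_tf(x)-\mu(f)|\le Ce^{-ct}(\osc f+\Lip f).
\]
\item Suppose $\inf_{k\in\K}(1+|k|)^p|\beta_k|>0$ for some $p\ge0$. Then $P_t$ is strong Feller for all $t>0$, and there are $C,c>0$ such that
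\[
\sup_{x\in H}\ \sup_{|f|\le1+\|\cdot\|}|P_tf(x)-\mu(f)|\le Ce^{-ct},\qquad t\ge1,
\]
where $f$ ranges over Borel functions. In particular $\sup_x\|P_t(x,\cdot)-\mu\|_{\rm TV}\le Ce^{-ct}$.
\end{enumerate}
\end{thm}

In the model of \cite{Xu13} the hypothesis of (1) is empty, because $1<4\pi^2$.

\begin{thm}\label{t:Sharp}
Assume that \eqref{e:C} fails. Take any regularisation and any $t>0$.
\begin{enumerate}
\item We have
\[
\lim_{n\to\infty}\sup_{x,y\in H}\E\big[\|X^{n,x}_t-X^{n,y}_t\|\wedge1\big]=0 .
\]
If $x,\varphi\in H$ and a subsequence of $\Ll X_t^{n,x},\varphi\Rr$ converges in probability, the limit is $0$.
\item If moreover $\sum_k|\beta_k|^\alpha(1+|k|)^{-2}<\infty$, then
\[
\lim_{n\to\infty}\sup_{x\in H}\E\big[\|X^{n,x}_t\|\wedge1\big]=0,
\]
and any invariant probability measures $\mu_n$ of $X^n$ converge weakly on $H$ to the Dirac mass at $0$.
\end{enumerate}
\end{thm}

\begin{rem}
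By (1), when \eqref{e:C} fails, a limit in law of $X^{n,x}_t$ cannot depend on $x$, so such limits cannot attain all initial data as $t\to0$. This is the sense in which \eqref{e:C} is necessary. The constant $\lambda$ is fixed; we do not consider equations modified by divergent counterterms. The hypothesis of (2) is the condition for the linear equation to have an $H$-valued solution \cite{PZ11}. For $|\beta_k|\asymp(1+\gamma_k)^{-\beta}$ it reads $\beta>\frac{d-2}{2\alpha}$, while \eqref{e:C} reads $\beta>\frac d{2\alpha}-\frac12$.
\end{rem}

\section{The nonlinear stochastic convolution $(U_t)_{t\ge0}$}\label{s:U}

This section contains two lemmas. The first describes the response to one jump, and the second controls the interaction of different jumps.

For a measurable map $z\mapsto f(z)\in C(\T^d)$ which is odd in $a$, put $|f|_*^2=\int\|f(z)\|_\infty^2\varrho(dz)$. If $f$ vanishes outside a set of finite $\varrho$-measure, put
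\[
I(f)=\sum_{z\in\eta}f(z),\qquad Q(f)=I(f)^3-\sum_{z\in\eta}f(z)^3 .
\]

\begin{lem}\label{l:prof}
The map $b\mapsto u_t^{k,b}\in C(\T^d)$ is odd and continuous, and
\begin{equation}\label{e:env}
\|u^{k,b}_t\|_\infty\le\min\{\sqrt2|b|e^{-\gamma_kt},(2t)^{-1/2}\}.
\end{equation}
The Fourier transform of $u^{k,b}_t$ is supported on the odd multiples of $k$. Let $\bar f_t(z)$ be the bound for $\|f_t(z)\|_\infty$ given by \eqref{e:env}. Then
\begin{equation}\label{e:env2}
\sup_{t\le T}\int\bar f_t(z)^2\varrho(dz)\le C_TM ,
\end{equation}
where $C_T$ depends only on $T$ and $\alpha$.
\end{lem}

\begin{lem}\label{l:IQ}
There is an absolute constant $C$ such that
\[
\E\|I(f)\|_6^2\le C|f|_*^2,\qquad \E\|Q(f)-Q(g)\|_6\le C|f-g|_*(|f|_*+|g|_*)^2 .
\]
Hence $I$ and $Q$ extend by continuity to all odd $f$ with $|f|_*<\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:prof}]
Oddness and continuity follow from uniqueness and the maximum principle. Comparison with the solutions $\pm(2t)^{-1/2}$ gives the second bound in \eqref{e:env}. The first is clear for $k=0$.

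For $k\neq0$ write $e_k=\sqrt2\sin2\pi(k\cdot\xi+\theta_0)$. Then $u^{k,b}_t(\xi)=v(t,k\cdot\xi+\theta_0)$, where
\[
\p_tv=|k|^2\p_\theta^2v-v^3,\qquad v(0,\theta)=\sqrt2\,b\sin2\pi\theta .
\]
By uniqueness, $v$ is odd in $\theta$ and $v(t,\theta+\frac12)=-v(t,\theta)$. This gives the Fourier support. It also shows that $v$ solves the Dirichlet problem on $(0,\frac12)$, where comparison with $0$ and with the linear solution gives the first bound.

Finally, by scaling,
\[
\int_0^T\!\!\int\min\Big\{2\beta_k^2a^2e^{-2\gamma_kr},\frac1{2r}\Big\}\nu(da)\,dr=C|\beta_k|^\alpha\int_0^Tr^{\frac\alpha2-1}e^{-\alpha\gamma_kr}dr\le\frac{C_T|\beta_k|^\alpha}{(1+|k|)^\alpha}.
\]
Summing over $k$ proves \eqref{e:env2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:IQ}]
We use two standard facts. The first is Bonami's inequality \cite{Bon70}: the $L^6$ norm of a polynomial of degree at most $3$ in independent symmetric signs is at most $5^{3/2}$ times its $L^2$ norm. The second is the Mecke formula \cite[Chapter 4]{LP18}: for $\Phi\ge0$,
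\[
\E\sum_{z_1,\dots,z_j\in\eta}^{\ne}\Phi(z_1,\dots,z_j,\eta\setminus\{z_1,\dots,z_j\})=\int\E\,\Phi(z_1,\dots,z_j,\eta)\,d\varrho^{\otimes j},
\]
where $\ne$ indicates distinct points.

Let $\E'$ be the conditional expectation given the moduli. Applying Bonami's inequality at each $\xi$ gives
\[
\E'\|I(f)\|_6^2\le(\E'\|I(f)\|_6^6)^{1/3}\le C\sum_z\|f(z)\|_\infty^2,
\]
and the first estimate follows.

Next, $Q(f)=Q(f,f,f)$ for the trilinear map $Q(f,g,h)=I(f)I(g)I(h)-\sum_z(fgh)(z)$. So it suffices to prove $\E\|Q(f,g,h)\|_6\le C|f|_*|g|_*|h|_*$. Now $Q(f,g,h)$ is the sum of $Q_0=\sum^{\ne}f(z_1)g(z_2)h(z_3)$ and of three terms of the form $Q_1=\sum_z(fg)(z)\sum_{z'\ne z}h(z')$. As above,
\[
\E\|Q_0\|_6^2\le C\,\E\sum^{\ne}\|f(z_1)\|_\infty^2\|g(z_2)\|_\infty^2\|h(z_3)\|_\infty^2=C|f|_*^2|g|_*^2|h|_*^2 .
\]
By the Mecke formula, $\E\|Q_1\|_6\le\int\|f\|_\infty\|g\|_\infty d\varrho\cdot\E\|I(h)\|_6\le C|f|_*|g|_*|h|_*$.
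\end{proof}

Assume \eqref{e:C} and take jointly measurable versions of
\[
U_t=I(f_t),\qquad\Xi_t=Q(f_t).
\]
They are the limits as $j\to\infty$ of the finite sums over $\{|k|\le j,\ |a|\ge1/j\}$. By the two lemmas,
\begin{equation}\label{e:UXi}
\sup_{t\le T}\E\|U_t\|_6^2\le C_TM,\qquad\sup_{t\le T}\E\|\Xi_t\|_6\le C_TM^{3/2},
\end{equation}
and $\E\|U_t\|_6^2\to0$ as $t\to0$ by dominated convergence.

If a function has Fourier support in the odd multiples of $k$, so does its cube. Hence, for a trigonometric polynomial $\varphi\in H$, only finitely many $k$ contribute to $\sum_z\Ll f_r(z)^3,\varphi\Rr$. This sum converges absolutely and boundedly for $r\le t$, since $\sum_{s\le t}|a|^3<\infty$ for each $k$. Passing to the limit in the equation satisfied by the finite sums, we get for each $t$, almost surely,
\begin{equation}\label{e:Ueq}
\Ll U_t,\varphi\Rr+\int_0^t\Ll U_r,A\varphi\Rr dr+\int_0^t\sum_{z\in\eta}\Ll f_r(z)^3,\varphi\Rr dr=\Ll L_t,\varphi\Rr .
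\end{equation}

\begin{rem}\label{r:L3}
Suppose that \eqref{e:C} holds but $\sum_k|\beta_k|^\alpha(1+|k|)^{-2\alpha/3}=\infty$. Then for $0<t_1<t_2$, almost surely neither $U$ nor $X=U+R$ belongs to $\mcl L=L^3((t_1,t_2)\times\T^d)$.

Indeed, for $|b|\le|k|$ we have $\int_0^\infty\|u^{k,b}_t\|_\infty^2dt\le1$, so comparison gives $|u_t^{k,b}|\ge e^{-1}|b|e^{-\gamma_kt}|e_k|$. For every $K$ there are infinitely many points with $s$ in the first half of $(t_1,t_2)$ and $K|k|^{2/3}\le|\beta_ka|\le|k|$. Thus $\sup_{z\in\eta}\|f(z)\|_{\mcl L}=\infty$. Changing the sign of one jump changes $U$ by $2f(z)$. Given the moduli, the event $\{\|U\|_{\mcl L}\le K\}$ therefore has probability at most $\frac12$ for every $K$. Kolmogorov's zero-one law for the signs gives the claim.
\end{rem}

\section{Proof of Theorem \ref{t:WP}}

Put $G(W,R)=(W+R)^3-W^3$ and consider the deterministic equation
\begin{equation}\label{e:R}
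\p_tR+AR-\lambda R+\Pi[G(W,R)+F]=0\quad\text{on }(0,\infty),\qquad R_0=x,
\end{equation}
tested against trigonometric polynomials in $H$. The point is that $G$ is only quadratic in $W$.

\begin{lem}\label{l:det}
Let $x\in H$, and let $W\in L^2(0,T;L^6)$ and $F\in L^1(0,T;L^6)$ for every $T$.
\begin{itemize}
\item[(i)] Eq.\ \eqref{e:R} has a unique solution $R^x\in\mcl R$. As an element of $C([0,T];H)$ it depends continuously on $(x,W,F)$. For $p=2,6$,
\begin{equation}\label{e:Rp}
\|R^x_t\|_p\le2e^{\lambda t}\Big(\|x\|_p+\int_0^t\|F_s\|_pds\Big).
\end{equation}
This also holds for $p=\infty$ if $x,W,F$ are bounded.
\item[(ii)] For all $x,y\in H$ and $t>0$,
\begin{equation}\label{e:diff}
\|R^x_t-R^y_t\|\le\min\big\{e^{\lambda t}\|x-y\|,\,(4\lambda+2/t)^{1/2}\big\},\qquad\|R^x_t-R^y_t\|_\infty\le B_t,
\end{equation}
where $B_t$ depends only on $t,\lambda,d$ and is continuous in $t>0$.
\end{itemize}
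\end{lem}

\begin{proof}
\emph{Step 1: bounded data.} Let $x,W,F$ be bounded. The contraction principle in $L^\infty$ gives a local solution. With the potential $V=\mcl V(W+R,W)$ we have
\[
R_t=e^{\lambda t}J_{0,t}x-\int_0^te^{\lambda(t-s)}J_{s,t}\Pi F_s\,ds .
\]
So \eqref{e:Lp} gives \eqref{e:Rp}, and the case $p=\infty$ shows that the solution is global. By \eqref{e:ultra} we also have
\begin{equation}\label{e:R6}
\|R_t\|_6\le Ce^{\lambda t}\Big((1+t^{-d/4})\|x\|+\int_0^t\|F_s\|_6ds\Big).
\end{equation}

The function $e^{-\lambda t}(R^x-R^y)$ solves \eqref{e:lin} with $V=\mcl V(W+R^x,W+R^y)$. By \eqref{e:en} and \eqref{e:V}, $\phi=\|R^x-R^y\|^2$ satisfies $\phi'\le2\lambda\phi-\frac12\phi^2$. This gives the first bound in \eqref{e:diff}. The second follows by applying \eqref{e:ultra} on $[t/2,t]$.

\emph{Step 2: stability.} Let $R,R'\in\mcl R$ solve \eqref{e:R} with general data $(W,F)$ and $(W',F')$. Since $\|G(W,R)\|\le C\|R\|_6(\|R\|_6^2+\|W\|_6^2)$, the source terms lie in $L^1_{\rm loc}((0,\infty);H)$, and the energy identity applies to $R-R'$. The function $G$ is increasing in its second argument, and
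\[
G(W,R')-G(W',R')=3R'(W-W')(R'+W+W').
\]
Hence, for $0<s<t$,
\begin{equation}\label{e:stab}
e^{-\lambda t}\|R_t-R_t'\|\le\|R_s-R'_s\|+\int_s^t\big(\|F-F'\|+3\|R'\|_6\|W-W'\|_6\|R'+W+W'\|_6\big)dr .
\end{equation}
Taking equal data and letting $s\to0$ proves uniqueness.

\emph{Step 3: general data.} If $x\in H\cap L^6$, approximate $(x,W,F)$ by bounded data in $L^6\times L^2(0,T;L^6)\times L^1(0,T;L^6)$. The solutions are bounded in $L^\infty(0,T;L^6)$ by \eqref{e:Rp}, and Cauchy in $C([0,T];H)$ by \eqref{e:stab}. They therefore converge in $L^\infty(0,T;L^3)$, and the terms $G$ converge in $L^1((0,T)\times\T^d)$. The limit solves \eqref{e:R} and inherits \eqref{e:Rp}--\eqref{e:R6}.

A general $x\in H$ is approximated by elements of $H\cap L^6$, using \eqref{e:diff} and \eqref{e:R6} in the same way. Continuity in $(W,F)$ follows from \eqref{e:stab} when $x\in L^6$. Joint continuity then follows from the uniform Lipschitz bound in \eqref{e:diff}.
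\end{proof}

\begin{rem}\label{r:cons}
Let $Z_t=\int_0^te^{-A(t-s)}dL_s$ and suppose $\sum_k|\beta_k|^\alpha<\infty$. Then $\sum_{z\in\eta,\,s\le t}|\beta_ka|^3<\infty$, so $\sum_zf_r(z)^3$ is locally bounded in $L^\infty$. By \eqref{e:Ueq},
\[
Z_t-U_t=\int_0^te^{-A(t-r)}\sum_zf_r(z)^3dr,
\]
which belongs to $\mcl R$. If $Z$ is locally bounded in $L^\infty$, a mild solution $Z+Y$ with $Y\in\mcl R$ is therefore a solution in the sense of Definition \ref{d:sol}. This covers the solutions of \cite{Xu13}.

It also covers noises with finitely many modes. For any c\`adl\`ag forcing path with finitely many modes, Lemma \ref{l:det} with $W=Z$ and $F=Z^3-\lambda Z$ gives a unique mild solution $Z+Y$ with $Y\in\mcl R$. We call it the \emph{pathwise solution}. It is bounded on compact subsets of $(0,\infty)\times\T^d$, and differences of pathwise solutions with the same forcing satisfy \eqref{e:diff}.
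\end{rem}

\begin{proof}[Proof of Theorem \ref{t:WP}]
(1) Let $X=U+R$, where $R$ is any process with paths in $\mcl R$. For fixed $m$ we have $\sigma_mf_r(z)=0$ when $|k|$ is large. Hence
\[
(\sigma_mX_r)^3=G(\sigma_mU_r,\sigma_mR_r)+Q(\sigma_mf_r)+\sum_z(\sigma_mf_r(z))^3 .
\]
The operators $\sigma_m$ are contractions on $L^6$ and on $C(\T^d)$, and converge strongly to the identity on both. So the first term converges to $G(U,R)$ in $L^1((s,t)\times\T^d)$ almost surely. The second converges to $\Xi$ in $L^1(\Omega\times(s,t);L^6)$, by Lemma \ref{l:IQ}, \eqref{e:env2} and dominated convergence. When the third is tested against $\varphi$, only a finite set of $k$, independent of $m$, contributes, and dominated convergence applies again. The limit in Definition \ref{d:sol} therefore exists and equals
\[
\int_s^t\Big(\Ll G(U_r,R_r)+\Xi_r,\varphi\Rr+\sum_z\Ll f_r(z)^3,\varphi\Rr\Big)dr .
\]
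Subtracting \eqref{e:Ueq}, we see that $X$ is a solution if and only if $R$ almost surely solves \eqref{e:R} with
\begin{equation}\label{e:data}
W=U,\qquad F=\Xi-\lambda U .
\end{equation}
Now (1) follows from \eqref{e:UXi}, Lemma \ref{l:det} and $\E\|U_t\|^2\to0$.

(2) The maps $f^n_t$ built from $(\beta_k^n)$ converge pointwise to $f_t$ and are dominated by $\bar f_t$. By Lemma \ref{l:IQ}, $U^n_t\to U_t$ in $L^2(\Omega;L^6)$ and $\Xi_t^n\to\Xi_t$ in $L^1(\Omega;L^6)$, boundedly for $t\le T$. It remains to use the continuity in Lemma \ref{l:det}(i).

(3) The two bounds follow from \eqref{e:diff}, \eqref{e:UXi} and \eqref{e:Rp} with $x=0$. For spectral cutoffs, $X^n$ is the pathwise solution, so it is Markov by uniqueness and independence of increments. Let $P^n_t$ be its semigroup and $(\mcl F_s)$ the completed filtration of the noise. For bounded Lipschitz $f$, the functions $P^n_tf$ are uniformly Lipschitz and converge pointwise to $P_tf$. We can thus let $n\to\infty$ in $\E[f(X^n_{s+t})|\mcl F_s]=P^n_tf(X_s^n)$.
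\end{proof}

\section{Strong Feller property}

In this section we prove the following gradient estimate.

\begin{thm}\label{t:SF}
Under the hypotheses of Theorem \ref{t:Erg}(2), put $q=\frac1\alpha+\frac d4+\frac p2$. For all bounded Borel $f$,
\[
\Lip P_tf\le Ct^{-q}\osc f,\qquad 0<t\le1 .
\]
\end{thm}

The proof rests on a coupling. For $\Gamma>\lambda$ put $K_\Gamma=\{k\in\K:\gamma_k<\Gamma\}$. For $\ell>0$ let $L^{\Gamma,\ell}$ be the following compound Poisson process. Each $k\in K_\Gamma$ has an independent clock of rate $2\Gamma$. When it rings, the process jumps by $be_k$, with $b$ uniform on $[-\ell,\ell)$.

\begin{lem}\label{l:coup}
Let $L'$ be a L\'evy process with finitely many modes, independent of $L^{\Gamma,\ell}$. Let $\tilde P_t$ be the semigroup of the pathwise solution driven by $L'+L^{\Gamma,\ell}$. For bounded Lipschitz $f$,
\[
\Lip\tilde P_tf\le\frac{\Gamma|K_\Gamma|^{1/2}}{\ell(\Gamma-\lambda)}\osc f+e^{-(\Gamma-\lambda)t}\Lip f .
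\]
\end{lem}

\begin{proof}
Start $X$ from $x$ and $Y$ from $y$, with the same $L'$ and the same clocks, and put $\delta=X-Y$. When clock $k$ rings at time $t$ and $X$ jumps by $be_k$, let $Y$ jump by $b'e_k$, where
\[
b'\in[-\ell,\ell),\qquad b'=b+\Ll\delta_{t-},e_k\Rr\pmod{2\ell}.
\]
Given $L'$, the clocks and the earlier marks, $b'$ is uniform. So $Y$ has the correct law.

Let $\zeta$ be the first ring at which $b+\Ll\delta_{t-},e_k\Rr\notin[-\ell,\ell)$. At each earlier ring, the $k$-th coordinate of $\delta$ is set to zero and the other coordinates are unchanged. Between rings, monotonicity of the cube gives
\[
\frac d{dt}\|\delta\|^2\le2\lambda\|\delta\|^2-2\Gamma\sum_{k\notin K_\Gamma}\Ll\delta,e_k\Rr^2 .
\]
Let $\phi(t)=\E[\|\delta_t\|^21_{\{t<\zeta\}}]$. Up to time $\zeta$, a ring of clock $k$ lowers $\|\delta_t\|^21_{\{t<\zeta\}}$ by at least $\Ll\delta_{t-},e_k\Rr^2$, and it occurs at rate $2\Gamma$. The compensation formula gives $\phi(t)-\phi(s)\le-2(\Gamma-\lambda)\int_s^t\phi(r)\,dr$ for all $s<t$. Hence
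\[
\phi(t)\le e^{-2(\Gamma-\lambda)t}\|x-y\|^2 .
\]
A ring of clock $k$ triggers $\zeta$ with conditional probability at most $|\Ll\delta_{t-},e_k\Rr|/(2\ell)$. By the Cauchy-Schwarz inequality,
\[
\PP(\zeta<\infty)\le\frac\Gamma\ell|K_\Gamma|^{1/2}\int_0^\infty\phi(t)^{1/2}dt\le\frac{\Gamma|K_\Gamma|^{1/2}}{\ell(\Gamma-\lambda)}\|x-y\| .
\]
Finally, $|\E f(X_t)-\E f(Y_t)|\le\PP(\zeta\le t)\osc f+\phi(t)^{1/2}\Lip f$.
\end{proof}

Suppose that $b_\Gamma:=\min_{k\in K_\Gamma}|\beta_k|>0$, and take $\ell=b_\Gamma(c_\alpha/\Gamma)^{1/\alpha}$. For $k\in K_\Gamma$, the L\'evy density $c_\alpha|\beta_k|^\alpha|b|^{-1-\alpha}$ of $\beta_kl_k$ is at least $\Gamma/\ell$ on $[-\ell,\ell]$. For large $n$ the spectral cutoff $L^n$ thus has the law of some $L'+L^{\Gamma,\ell}$. Applying Lemma \ref{l:coup} and letting $n\to\infty$, we obtain
\begin{equation}\label{e:step}
\Lip P_tf\le D_\Gamma\osc f+e^{-(\Gamma-\lambda)t}\Lip f,\qquad D_\Gamma=\frac{\Gamma^{1+1/\alpha}|K_\Gamma|^{1/2}}{c_\alpha^{1/\alpha}b_\Gamma(\Gamma-\lambda)} .
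\end{equation}
If $K_\Gamma$ is empty, this holds with $D_\Gamma=0$.

\begin{proof}[Proof of Theorem \ref{t:SF}]
We have $D_\Gamma\le C\Gamma^q$ for $\Gamma\ge2\lambda+2$. For $j\ge0$ put
\[
t_j=2^{-j-1}t,\qquad\Gamma_j=4^j(2\lambda+2)/t,
\]
so that $(\Gamma_j-\lambda)t_j\ge2^{j-1}$. Let $f$ be bounded and Lipschitz. Write $P_t=P_{t_0}\cdots P_{t_{j-1}}P_{2^{-j}t}$ and apply \eqref{e:step} with $\Gamma_i$ to the factor $P_{t_i}$. Since the semigroup does not increase oscillations,
\[
\Lip P_tf\le C\sum_{i<j}\Gamma_i^q\,e^{-(2^i-1)/2}\osc f+e^{-(2^j-1)/2}e^\lambda\Lip f .
\]
Letting $j\to\infty$ proves the estimate for Lipschitz $f$. The total variation distance between Borel probability measures on $H$ is a supremum over Lipschitz functions with values in $[0,1]$. The estimate therefore extends to all bounded Borel $f$.
\end{proof}

\section{Proof of Theorem \ref{t:Erg}}

We do not need irreducibility. To bring two distant solutions together, we apply Lemma \ref{l:coup} with a large $\ell$ and pay for the extra jumps by a change of measure.

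\begin{proof}[Proof of Theorem \ref{t:Erg}]
(1) Let $\Gamma$ be the smallest $\gamma_k$ exceeding $\lambda$. Then $\beta_k\ne0$ on $K_\Gamma$, so \eqref{e:step} holds. Put $\rho=(4\lambda+2)^{1/2}$, $B=4D_\Gamma+1$, and
\[
[f]=\max\{\osc f,\ B^{-1}\Lip f\}.
\]
Choose $T$ and $\ell$ so large that
\[
e^{-(\Gamma-\lambda)T}B\rho\le\frac14,\qquad\frac{\Gamma|K_\Gamma|^{1/2}\rho}{\ell(\Gamma-\lambda)}\le\frac14 .
\]
We claim that $[P_{T+1}f]\le\kappa[f]$ for some $\kappa<1$. We may assume $0\le f\le1$ and $\Lip f\le B$. By \eqref{e:step}, $\Lip P_{T+1}f\le B/2$.

Let $L^n$ be a spectral cutoff that contains the modes $K_\Gamma$. Let $\tilde P^n_t$ be the semigroup for the noise $L^n+L^{\Gamma,\ell}$, with independent summands. If $\|x-y\|\le\rho$, Lemma \ref{l:coup} gives $\tilde P^n_Tf(x)-\tilde P^n_Tf(y)\le\frac12$, that is,
\begin{equation}\label{e:half}
\tilde P^n_T(1-f)(x)+\tilde P^n_Tf(y)\ge\tfrac12 .
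\end{equation}
On $[0,T]$, the jumps $be_k$ of $L^n+L^{\Gamma,\ell}$ have intensity $(1+\vartheta)\varrho_n$. Here $\varrho_n$ is the intensity for $L^n$ and
\[
\vartheta(s,k,b)=\frac{\Gamma|b|^{1+\alpha}}{\ell c_\alpha|\beta_k|^\alpha}\quad\text{if }k\in K_\Gamma,\ |b|\le\ell,\qquad\vartheta=0\quad\text{otherwise}.
\]
The function $\vartheta$ is bounded and integrable. So the first Poisson law has density $e^{-\int\vartheta d\varrho_n}\prod(1+\vartheta)$ with respect to the second. The second moment $\Lambda=\exp\int\vartheta^2d\varrho_n$ of this density does not depend on $n$.

Both noises are the symmetric sums of their jumps. By the Cauchy-Schwarz inequality, $(\tilde P_T^ng)^2\le\Lambda P^n_Tg$ for $0\le g\le1$. Hence \eqref{e:half} gives $P^n_T(1-f)(x)+P^n_Tf(y)\ge1/(8\Lambda)$. Letting $n\to\infty$,
\[
P_Tf(x)-P_Tf(y)\le\kappa:=1-\frac1{8\Lambda}\qquad\text{whenever }\|x-y\|\le\rho .
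\]
By \eqref{e:diff}, $\|X_1^x-X_1^y\|\le\rho$ for all $x,y\in H$. Thus $\osc P_{T+1}f\le\kappa$, and the claim follows.

Iterating the claim, we get for all $s,t\ge0$ and $x,y\in H$
\[
|P_{t+s}f(y)-P_tf(x)|\le\osc P_tf\le Ce^{-ct}[f].
\]
So $P_t(x,\cdot)$ is Cauchy in the bounded Lipschitz metric, and converges at the stated rate to a probability measure $\mu$ that does not depend on $x$. This measure is invariant because $P_t$ preserves bounded Lipschitz functions. Integrating the estimate against any invariant probability measure proves uniqueness.

(2) The strong Feller property follows from Theorem \ref{t:SF}. Let $|f|\le1+\|\cdot\|$. By Theorem \ref{t:WP}(3), $\sup P_1|f|\le C$, and in particular $f$ is $\mu$-integrable. Theorem \ref{t:SF} gives $[P_2f]\le C$, and we apply (1) to $P_2f$. For $1\le t\le2$ the bound on $P_1|f|$ suffices.
\end{proof}

\section{Proof of Theorem \ref{t:Sharp}}

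The main step is Lemma \ref{l:flip}: a jump $\pm be_k$ with $|b|\ge|k|$ draws two solutions together for at least one of the two signs, whatever the rest of the noise does. It follows from two lemmas on Eq.\ \eqref{e:lin}. Let $\mcl B$ be Brownian motion in $\R^d$ with generator $\Delta$, regard potentials as periodic functions, and put
\[
p^V_{t_0,t_1}(\xi)=\E\Big[\exp\Big(-\int_{t_0}^{t_1}V(r,\mcl B_r)dr\Big)\,\Big|\,\mcl B_{t_0}=\xi\Big].
\]

\begin{lem}\label{l:kill}
Let $|b|\ge|k|>0$ and $h=|k|^{-2}$, and let $V\ge0$ be bounded on $[s-h,s+h]\times\T^d$. Suppose the solution $w$ of \eqref{e:lin} with $w_s=be_k$ satisfies $w^2\le V$ on $[s,s+h]$. Then $1-p^V_{s-h,s+h}\ge c_0$ on $\T^d$, where $c_0\in(0,1)$ depends only on $d$.
\end{lem}

\begin{proof}
\emph{Step 1.} Put $v=k/(2|k|^2)$, $g=\frac12(w-w(\cdot+v))$ and $\tilde V=V+V(\cdot+v)$. Then $g_s=be_k$ and $g^2\le\tilde V$. By \eqref{e:Lp}, $|w|\le3|b|$. The spatial constant produced by $\Pi$ cancels in $g$, so
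\[
|g|\le3|b|,\qquad|\p_tg-\Delta g|\le2|b|\tilde V .
\]
Let $\mcl B'$ be a Brownian motion with generator $\Delta$ started at $\xi'$, with filtration $(\mcl G_r)$. For $0\le r\le h$ set
\[
E_r=\exp\Big(-\int_0^r\tilde V(s+h-r',\mcl B'_{r'})dr'\Big),\qquad Y_r=E_r\,g(s+h-r,\mcl B'_r),\qquad\chi=1-E_h .
\]
By Duhamel's formula and the product rule, $Y$ is a martingale plus a drift bounded by $5|b|\tilde VE_r$. The integral of this bound over $[0,h]$ is $5|b|\chi$. Since $Y_h=(1-\chi)be_k(\mcl B'_h)$, we get
\[
\big|Y_r-be^{-\gamma_k(h-r)}e_k(\mcl B'_r)\big|\le7|b|\,\E[\chi|\mcl G_r].
\]
Moreover $\gamma_kh=4\pi^2$, and
\[
\int_0^hY_r^2dr\le\int_0^h\tilde VE_r\,dr=\chi,\qquad\int_0^h\E\,e_k(\mcl B_r')^2dr\ge\int_0^h(1-e^{-4\gamma_kr})dr\ge\frac h2 .
\]
Hence $\frac12e^{-8\pi^2}b^2h\le(2+98b^2h)\E\chi$. As $b^2h\ge1$, we conclude that $\E\chi\ge e^{-8\pi^2}/200$ for every $\xi'$.

\emph{Step 2.} We now reverse time. Let $\mathbb W$ be the measure on paths $\omega:[s,s+h]\to\R^d$ given by Brownian motion with Lebesgue initial measure. It is invariant under translations and time reversal. Put
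\[
\Phi(\omega)=1-\exp\Big(-\int_s^{s+h}V(r,\omega_r)dr\Big).
\]
For the reversed path $\omega_r=\mcl B'_{s+h-r}$ we have $\chi\le\Phi(\omega)+\Phi(\omega+v)$, and $|v|=\sqrt h/2$. Fix $\xi$ and integrate Step 1 over $|\xi'-\xi|\le\sqrt h$. This gives
\[
\int\Phi(\omega)1_{\{|\omega_{s+h}-\xi|\le2\sqrt h\}}\,\mathbb W(d\omega)\ge c\,h^{d/2}.
\]
For a large $K=K(d)$, the paths with $|\omega_s-\omega_{s+h}|>K\sqrt h$ contribute at most $\frac c2h^{d/2}$. The remaining paths satisfy $|\omega_s-\xi|\le(K+2)\sqrt h$. Given $\mcl B_{s-h}=\xi$, the law of $\mcl B|_{[s,s+h]}$ has density $(4\pi h)^{-d/2}e^{-|\omega_s-\xi|^2/4h}$ with respect to $\mathbb W$. On the remaining paths this density is at least $c'h^{-d/2}$. Hence $\E\Phi(\mcl B)\ge cc'/2$.
\end{proof}

\begin{lem}\label{l:loss}
Let $\delta$ solve \eqref{e:lin} on $[t_0,t_1]$, and let $p=p^V_{t_0,t_1}$. Then
\[
\|\delta_{t_0}\|^2-\|\delta_{t_1}\|^2\ge\Ll1,p\Rr\,\Ll\delta_{t_0}^2,1-p\Rr .
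\]
\end{lem}

\begin{proof}
By approximation, as in the appendix, we may assume that $V$ and $\delta$ are smooth. Write $\p_r\delta=\Delta\delta-V\delta+c(r)$, where $c=\Ll V,\delta\Rr$ if $0\notin\K$ and $c=0$ otherwise. The function $p_r=p^V_{r,t_1}$ takes values in $[0,1]$ and solves $-\p_rp=\Delta p-Vp$, $p_{t_1}=1$. With $m=\Ll1,p_r\Rr$ and $y=\Ll\delta_r,p_r\Rr$, we compute
\[
m'=\Ll V,p\Rr\ge0,\qquad y'=cm,\qquad\Ll\delta^2,p\Rr'=-\Ll2|\nabla\delta|^2+V\delta^2,p\Rr+2cy\le2cy .
\]
So $\Psi=m\Ll\delta^2,1-p\Rr+y^2$ satisfies
\[
\Psi'\ge m\big((\|\delta\|^2)'-2cy\big)+2cmy=m(\|\delta\|^2)'\ge(\|\delta\|^2)' .
\]
If $0\notin\K$ then $y(t_1)=0$, and otherwise $y$ is constant. In both cases $\Psi(t_1)=y(t_1)^2\le y(t_0)^2$. Hence $\Psi(t_0)-y(t_0)^2\le\|\delta_{t_0}\|^2-\|\delta_{t_1}\|^2$.
\end{proof}

\begin{lem}\label{l:flip}
Let $|b|\ge|k|>0$ and $s>h=|k|^{-2}$. Let $L^\pm$ be c\`adl\`ag paths with finitely many modes such that $L^+-L^-=2be_k1_{[s,\infty)}$. Let $X^\pm,Y^\pm$ be the pathwise solutions from $x,y$ driven by $L^\pm$. Put
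\[
\delta^\pm_r=e^{-\lambda r}(X_r^\pm-Y_r^\pm),\qquad V^\pm=\mcl V(X^\pm,Y^\pm),\qquad\delta=\delta^+_{s-h}=\delta^-_{s-h}.
\]
If $\delta\ne0$, then for at least one of the two signs
\[
\|\delta\|^2-\|\delta^\pm_{s+h}\|^2\ge\frac{c_0}8\|\delta\|^2\max\Big\{\frac{\|\delta\|^2}{\|\delta\|_\infty^2},\ \exp\Big(-\int_{s-h}^{s+h}\|V_r^\pm\|_1dr\Big)\Big\}.
\]
\end{lem}

\begin{proof}
The function $w_r=\frac12e^{-\lambda(r-s)}(X_r^+-X_r^-)$ solves \eqref{e:lin} on $[s,s+h]$ with $V=\mcl V(X^+,X^-)$ and $w_s=be_k$. By \eqref{e:V},
\[
w^2\le V\le2(V^++V^-).
\]
Put $p^\pm=p^{V^\pm}_{s-h,s+h}$. Since $r\mapsto1-e^{-r}$ is subadditive, Lemma \ref{l:kill} gives $(1-p^+)+(1-p^-)\ge c_0/2$. So for one sign, which we now fix,
\[
\Ll\delta^2,1-p^\pm\Rr\ge\tfrac{c_0}4\|\delta\|^2 .
\]
The function $\delta^\pm$ solves \eqref{e:lin} with potential $V^\pm$. By Jensen's inequality, $\Ll1,p^\pm\Rr\ge\exp(-\int_{s-h}^{s+h}\|V^\pm_r\|_1dr)$. Lemma \ref{l:loss} gives the second lower bound.

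For the first, choose by continuity $t_1\le s+h$ such that $p=p^{V^\pm}_{s-h,t_1}$ satisfies $\Ll\delta^2,1-p\Rr=\frac{c_0}4\|\delta\|^2$. Then $\|\delta\|_\infty^2\Ll1,p\Rr\ge\Ll\delta^2,p\Rr\ge\frac12\|\delta\|^2$. Apply Lemma \ref{l:loss} on $[s-h,t_1]$ and recall that $\|\delta_r^\pm\|$ is nonincreasing.
\end{proof}

In the proof of Theorem \ref{t:Sharp} we may assume that each $L^n$ has finitely many modes. Indeed, fix initial data $x_n,y_n$. By Theorem \ref{t:WP}(2), cutting off $(\beta_k^n)_k$ at a high enough frequency $m_n\ge n$ changes $X_t^{n,x_n}$ and $X_t^{n,y_n}$ by quantities that tend to $0$ in probability. The truncated array is again a regularisation.

\begin{proof}[Proof of Theorem \ref{t:Sharp}(1)]
Let $\delta_r=e^{-\lambda r}(X^{n,x}_r-X_r^{n,y})$. Its norm is nonincreasing. By \eqref{e:diff}, $\|\delta_r\|_\infty\le B$ on $[t/2,t]$, where $B$ depends only on $t,\lambda,d$.

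Divide $[t/2,t]$ into $m$ intervals $I_1,\dots,I_m$ of equal length $3h_0$. Since \eqref{e:C} fails, the set of points $(s,k,a)$ with
\[
s\text{ in the middle third of }I_j,\qquad|k|^{2}\ge1/h_0,\qquad|\beta_ka|\ge2|k|
\]
has infinite $\varrho$-measure, so it almost surely meets $\eta$. Select in it the point of $\eta$ with the first $k$ in a fixed enumeration of $\K$, and then with the smallest $s$. The selection depends only on the moduli. Hence the map $\iota_j$ that changes the sign of the selected jump preserves the law of $\eta$. Let $\Omega_n$ be the event that $|\beta^n_k|\ge|\beta_k|/2$ for all $m$ selected modes. It does not depend on $x,y$, and $\PP(\Omega_n)\to1$.

Let $\Delta_j\ge0$ be the decrease of $\|\delta_r\|^2$ over $I_j$. On $\Omega_n$, Lemma \ref{l:flip} gives
\[
\Delta_j+\Delta_j\circ\iota_j\ge\frac{c_0}{8B^2}\|\delta_t\|^4 .
\]
We sum over $j$, take expectations and use $\sum_j\Delta_j\le B^2$. This gives
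\[
\sup_{x,y}\E\|\delta_t\|^4\le\frac{16B^4}{c_0m}+B^4\,\PP(\Omega_n^c).
\]
Letting $n\to\infty$ and then $m\to\infty$ proves the first assertion.

Now let $\zeta$ be a limit in probability of $\Ll X^{n,x}_t,\varphi\Rr$ along a subsequence. For $0\le r<t$, let $\hat X^n$ be the solution started from $0$ at time $r$. Conditioning on $\mcl F_r$ and using the first assertion, we get $\|X_t^{n,x}-\hat X^n_t\|\to0$ in probability. So $\zeta$ is independent of $\mcl F_r$ for every $r<t$. Almost surely there is no jump at time $t$, so $\zeta$ is measurable with respect to $\bigvee_{r<t}\mcl F_r$. It is therefore constant. The law of $\hat X^n_t$ is symmetric, so $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Sharp}(2)]
Let $M_n=\sum_k|\beta_k^n|^\alpha(1+|k|)^{-\alpha}$. By Fatou's lemma $M_n\to\infty$. We work on the time scale
\[
T=T_n=t/\lceil tM_n\rceil .
\]
For large $n$ we have $T\le1$ and $\frac12\le TM_n\le1$. Put $\tau_k=\min\{T,1/\gamma_k\}$, with $\tau_0=T$. Then
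\begin{equation}\label{e:tau}
\sum_k|\beta^n_k|^\alpha\tau_k^{\alpha/2}\le CM_n,\qquad\e_n:=\sum_k|\beta_k^n|^\alpha\tau_k\to0,
\end{equation}
where the limit follows from the hypothesis and dominated convergence. Below, $q=\alpha/4$, constants do not depend on $n$ or $x$, and $U,\Xi$ are built from $(\beta_k^n)$.

\emph{Step 1.} We show that
\begin{equation}\label{e:small}
\E\|X_T^{n,0}\|^q\to0,\qquad\text{and the variables }\int_0^T\|X^{n,0}_r\|^2dr\text{ are tight}.
\end{equation}
Put $g_r(z)=1_{\{s\le r\}}|\beta_k^na|e^{-\gamma_k(r-s)}$ and $S_r=\sum_{z\in\eta}g_r(z)^2$. Let $\E'$ be the conditional expectation given the moduli. Decomposing $Q$ as in Lemma \ref{l:IQ} and using \eqref{e:env}, we get
\begin{equation}\label{e:cond}
\E'\|U_r\|\le CS_r^{1/2},\qquad\E'\|\Xi_r\|\le C\sum_zg_r(z)^2\big(S_r-g_r(z)^2\big)^{1/2}.
\end{equation}
To see that the last sum also controls the term $Q_0$, put $S_r'=S_r-\max_zg_r(z)^2$. Then $\E'\|Q_0\|^2\le CS_r(S'_r)^2\le CS_r^2S_r'$, while the last sum is at least $S_r(S_r')^{1/2}$.

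For deterministic $w\ge0$, the variable $\sum_za^2w(s,k)$ is positive $\frac\alpha2$-stable. So by scaling,
\begin{equation}\label{e:stable}
\E\Big(\sum_{z\in\eta}a^2w(s,k)\Big)^{\alpha/4}=C\Big(\sum_k\int w(s,k)^{\alpha/2}ds\Big)^{1/2}.
\end{equation}
In particular $\E\|U_T\|^{\alpha/2}\le C\E S_T^{\alpha/4}\le C\e_n^{1/2}$.

The function $\psi(r)=\min\{r,r^q\}$ is increasing, concave and subadditive, and $\int\psi(a^2r)\nu(da)=Cr^{\alpha/2}$. By \eqref{e:cond}, Jensen's inequality and the Mecke formula,
\begin{equation}\label{e:psi}
\E\,\psi\Big(\int_0^T\|\Xi_r\|dr\Big)\le C\sum_k|\beta_k^n|^\alpha\int_0^T\E\,\Theta_{k,s}^{\alpha/2}\,ds,\qquad\Theta_{k,s}=\int_s^Te^{-2\gamma_k(r-s)}S_r^{1/2}dr .
\end{equation}
By the Cauchy-Schwarz inequality,
\[
\Theta_{k,s}^2\le\tau_k\int_s^Te^{-2\gamma_k(r-s)}S_r\,dr\le\tau_k\sum_{\substack{(s',l,a)\in\eta\\ s'\le T}}(\beta^n_la)^2(\tau_k\wedge\tau_l)\,e^{-2\gamma_k(s'-s)_+-2\gamma_l(s-s')_+}.
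\]
Hence \eqref{e:stable} and \eqref{e:tau} give
\[
\E\,\Theta_{k,s}^{\alpha/2}\le C\tau_k^{\alpha/4}\Big(\sum_l|\beta^n_l|^\alpha(\tau_k\wedge\tau_l)^{\alpha/2}(\tau_k+\tau_l)\Big)^{1/2}\le C\big(\tau_k^{\frac\alpha4+\frac12}M_n^{1/2}+\tau_k^{\frac\alpha2}\e_n^{1/2}\big).
\]
By \eqref{e:tau} and the Cauchy-Schwarz inequality, $\sum_k|\beta_k^n|^\alpha\tau_k^{\frac\alpha4+\frac12}\le C(M_n\e_n)^{1/2}$. The right side of \eqref{e:psi} is therefore at most $CTM_n\e_n^{1/2}\le C\e_n^{1/2}$. Since $r^q\le\psi(r)+\psi(r)^q$, we obtain $\E(\int_0^T\|\Xi_r\|dr)^q\to0$.

Finally, \eqref{e:UXi} gives $\E\int_0^T\|U_r\|^2dr\le CTM_n\le C$, and so $\E\int_0^T\|U_r\|dr\le C\sqrt T\to0$. By \eqref{e:Rp} and \eqref{e:data}, the remainder $R=X^{n,0}-U$ satisfies $\E\sup_{r\le T}\|R_r\|^q\to0$. This proves \eqref{e:small}.

\emph{Step 2.} We show that there is $\kappa<1$ such that, for large $n$ and all $x\in H$,
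\begin{equation}\label{e:contr}
\E\|X^{n,x}_T-X_T^{n,0}\|^q\le\kappa\|x\|^q .
\end{equation}
Put $\delta_r=e^{-\lambda r}(X_r^{n,x}-X_r^{n,0})$. Since $\|\delta_T\|\le\|x\|$ and $T\to0$, it suffices to find $c>0$ with
\begin{equation}\label{e:prob}
\PP\big(\|\delta_T\|^2\le(1-c)\|x\|^2\big)\ge c .
\end{equation}
If $T\|x\|^2\ge8$, then \eqref{e:diff} gives $\|\delta_T\|^2\le4/T\le\frac12\|x\|^2$ for large $n$. So assume $T\|x\|^2<8$.

The set of points with $s\in[T/3,2T/3]$, $|k|^2>3/T$ and $|\beta_k^na|\ge|k|$ has finite $\varrho$-measure. By the hypothesis of (2), this measure is at least
\[
cT\Big(M_n-\sum_{|k|^2\le3/T}\frac{|\beta_k|^\alpha}{(1+|k|)^\alpha}\Big)\ge c\big(\tfrac12-CT^{\alpha/2}\big).
\]
So the event $\Omega'$ that $\eta$ meets this set has probability at least $3c_1$, for some $c_1>0$ and all large $n$. On $\Omega'$, let $\iota$ change the sign of the earliest such jump; off $\Omega'$, let $\iota$ be the identity. This involution preserves the law of $\eta$.

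By \eqref{e:small} there is $K$ such that $\Omega''=\{\int_0^T\|X_r^{n,0}\|^2dr\le K\}$ has probability at least $1-c_1$. The event $\Omega'\cap\Omega''\cap\iota^{-1}\Omega''$ is $\iota$-invariant and has probability at least $c_1$. On it, \eqref{e:V} and $T\|x\|^2<8$ give, for both signs,
\[
\int_0^T\|\mcl V(X_r^{n,x},X_r^{n,0})\|_1dr\le C(K+1).
\]
By Lemma \ref{l:flip}, $\|\delta_T\|^2\le(1-c_2)\|x\|^2$ for at least one of the signs, where $c_2=\frac{c_0}{8}e^{-C(K+1)}$. This inequality thus holds with probability at least $c_1/2$, which proves \eqref{e:prob}.

\emph{Step 3.} By \eqref{e:contr}, $\E\|X_T^{n,x}\|^q\le\kappa\|x\|^q+\E\|X^{n,0}_T\|^q$ for all $x$. Since $t$ is a multiple of $T$, the Markov property and \eqref{e:small} give
\[
\E\|X^{n,0}_t\|^q\le\frac{\E\|X_T^{n,0}\|^q}{1-\kappa}\longrightarrow0 .
\]
Part (1) makes the convergence in probability uniform in the initial state. If $\mu_n$ is invariant for $X^n$, then $\int(\|x\|\wedge1)\,\mu_n(dx)\le\sup_x\E[\|X_t^{n,x}\|\wedge1]\to0$.
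\end{proof}

\section{Appendix: The heat equation with a nonnegative potential}

We prove \eqref{e:en}--\eqref{e:ultra}. The first is the energy identity. For the other two we may assume that $V$ and the initial datum are smooth. Indeed, if $V_j\to V$ boundedly and almost everywhere and the initial data converge in $H$, then the solutions converge in $C([s,T];H)$ by Gronwall's lemma and dominated convergence.

If $\K=\Z^d$, then \eqref{e:Lp} with $p=\infty$ is the maximum principle. If $\K=\Z^d\setminus\{0\}$, put $\delta_t=J_{s,t}\Pi g$ and $\tilde\delta_t=\delta_t-\int_s^t\Ll V_r,\delta_r\Rr dr$, so that
\[
\p_t\tilde\delta=\Delta\tilde\delta-V\delta .
\]
Since $\delta_t$ has mean zero, it is nonnegative at its maximum points and nonpositive at its minimum points. Hence $\max\tilde\delta_t$ is nonincreasing and $\min\tilde\delta_t$ is nondecreasing. Therefore
\[
\|\delta_t\|_\infty\le\max\delta_t-\min\delta_t\le\max g-\min g\le2\|g\|_\infty .
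\]
The adjoint of $J_{s,t}\Pi$ on $L^2$ is an operator of the same kind, with the potential reversed in time. This gives \eqref{e:Lp} for $p=1$, and interpolation gives it for all $p$.

For \eqref{e:ultra} we follow Nash \cite{Nash58}. His inequality on the torus reads
\[
\|u\|^{2+4/d}\le C(\|\nabla u\|^2+\|u\|^2)\|u\|_1^{4/d}.
\]
By \eqref{e:en} and \eqref{e:Lp} with $p=1$, the function $\phi(t)=e^{-2(t-s)}\|J_{s,t}\Pi g\|^2$ satisfies $\phi'\le-c\,\phi^{1+2/d}\|g\|_1^{-4/d}$. Hence $\|J_{s,t}\Pi g\|\le C(t-s)^{-d/4}\|g\|_1$ for $t-s\le1$. For larger $t$ the norm is nonincreasing. Duality gives \eqref{e:ultra}.

\begin{thebibliography}{99}

\bibitem{Bon70} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{COW} I. Chevyrev, T. Oh and Y. Wang, \emph{Norm inflation for the cubic nonlinear heat equation above the scaling critical regularity}, arXiv:2205.14488.

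\bibitem{DPD03} G. Da Prato and A. Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. \textbf{31} (2003), 1900--1916.

\bibitem{HM08} M. Hairer and J. C. Mattingly, \emph{Spectral gaps in Wasserstein distances and the 2D stochastic Navier-Stokes equations}, Ann. Probab. \textbf{36} (2008), 2050--2091.

\bibitem{HRW12} M. Hairer, M. D. Ryser and H. Weber, \emph{Triviality of the 2D stochastic Allen-Cahn equation}, Electron. J. Probab. \textbf{17} (2012), no. 39, 1--14.

\bibitem{LP18} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{LR95} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations \textbf{20} (1995), 335--356.

\bibitem{Nag} H. Nagoji, \emph{Renormalization of stochastic nonlinear heat and wave equations driven by subordinate cylindrical Brownian noises}, arXiv:2201.08010.

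\bibitem{Nash58} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{PSXZ12} E. Priola, A. Shirikyan, L. Xu and J. Zabczyk, \emph{Exponential ergodicity and regularity for equations with L\'evy noise}, Stochastic Process. Appl. \textbf{122} (2012), 106--133.

\bibitem{PZ11} E. Priola and J. Zabczyk, \emph{Structural properties of semilinear SPDEs driven by cylindrical stable processes}, Probab. Theory Related Fields \textbf{149} (2011), 97--137.

\bibitem{SXX} X. Sun, Y. Xie and L. Xu, \emph{Exponential mixing for SPDEs driven by highly degenerate L\'evy noises}, arXiv:1510.01902.

\bibitem{WYZZ} J. Wang, H. Yang, J. Zhai and T. Zhang, \emph{Irreducibility and ergodicity of SPDEs driven by pure jump noise}, arXiv:2207.11488.

\bibitem{WXX17} R. Wang, J. Xiong and L. Xu, \emph{Irreducibility of stochastic real Ginzburg-Landau equation driven by $\alpha$-stable noises and applications}, Bernoulli \textbf{23} (2017); arXiv:1510.01904.

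\bibitem{WXX15} R. Wang, J. Xiong and L. Xu, \emph{Large deviation principle of occupation measure for stochastic real Ginzburg-Landau equation driven by $\alpha$-stable noises}, arXiv:1510.03522.

\bibitem{Xu13} L. Xu, \emph{Ergodicity of the stochastic real Ginzburg-Landau equation driven by $\alpha$-stable noises}, Stochastic Process. Appl. \textbf{123} (2013), 3710--3736; arXiv:1205.5995.

\end{thebibliography}

\end{document}
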